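\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Span}{span}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Fb{\mathbf{F}}\def\Cb{\mathbf{C}}\def\Zb{\mathbf{Z}}\def\Nb{\mathbf{N}}
\def\cA{\mathcal{A}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}\def\cL{\mathcal{L}}\def\cM{\mathcal{M}}\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}\def\cV{\mathcal{V}}\def\cW{\mathcal{W}}
\def\pt{\mathfrak{p}}

\begin{document}

\begin{center}
{\Large\bf The Christoffel--Darboux rank for weighted Hurwitz numbers:\\[4pt] exact value and classification}
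\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The pair correlator of the $\tau$-function generating weighted Hurwitz numbers is known to have a finite Christoffel--Darboux form when the weight generating function $G$ and the series $S$ of second flow parameters are polynomials. It is shown that, trivial cases aside, such a form exists if and only if $G$ and $S$ are both rational. The least number of terms is exactly the degree of the spectral curve, and a generating function for the coefficients is given. This follows from a classification which also allows arbitrary dependence on the expansion parameter $\beta$ and, under a regularity assumption, numerical weights. Beyond degenerate cases, only rational and trigonometric weights occur; elliptic weights are excluded. The results are applied to simple, strongly monotone, weakly monotone and quantum Hurwitz numbers.
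\end{abstract}

\tableofcontents

\section{Weighted Hurwitz numbers and pair correlators}

Weighted Hurwitz numbers are generated by KP $\tau$-functions of hypergeometric type \cite{GH, OS}, which depend on two power series $G$ and $S$. Alexandrov, Chapuy, Eynard and Harnad \cite[\S 4.7]{ACEH1} proved that, for polynomials $G$ and $S$ of degrees $M$ and $L$, the pair correlator is given by a finite Christoffel--Darboux formula, whose size is controlled by $LM$. It is thus an integrable kernel in the sense of \cite{IIKS}. This finiteness underlies their proof of topological recursion \cite{ACEH2}.

Rational and quantum weights were later studied for single Hurwitz numbers in \cite{BH, BHR}, where the adapted bases and the series for the pair correlator are computed. For exponential weights, Takasaki \cite{Ta} found special values of the second flow parameters that lead to rational reductions of the lattice KP hierarchy. Topological recursion has since been proved by other methods for much larger families, which include rational $G$ and $S$ and certain $\beta$-dependent deformations \cite{BDKS, ABDKS}. To our knowledge, the range of validity of the finite Christoffel--Darboux formula has not been determined. Here we determine it, together with the minimal number of terms.

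\subsection{Hypergeometric $\tau$-functions and their rank}

Let $\Fb$ be an algebraically closed field of characteristic zero. Given a sequence $r:\Zb\to\Fb^\times$ and parameters $\bar t_k\in\Fb$, set
\be
H(x):=\exp\sum_{k\ge1}\bar t_kx^k=\sum_{n\ge0}h_nx^n,\qquad
\tau({\bf t}):=\sum_\lambda\Big(\prod_{(i,j)\in\lambda}r_{j-i}\Big)s_\lambda({\bf t})s_\lambda(\bar{\bf t}),
\ee
with $h_n:=0$ for $n<0$. Writing $[x]:=(x,x^2/2,x^3/3,\dots)$, the pair correlator is
\be
K(x,y):=\frac{\tau([x]-[y])}{x-y}.
\ee

\begin{definition}
The {\em Christoffel--Darboux rank} $\rk K$ is the least $m\le\infty$ for which there are power series $\phi_i,\psi_i$ with
\be
K(x,y)=\frac{\sum_{i=1}^m\phi_i(x)\psi_i(y)}{x-y}.
\ee
Equivalently, it is the rank of the matrix of Taylor coefficients of $\tau([x]-[y])$.
\end{definition}

No restriction is placed on the $\phi_i,\psi_i$, and the rank is unaffected by field extensions. Weighted double Hurwitz numbers correspond to
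\be\label{hurwitz}
r_n=\gamma G(\beta n),\qquad \bar t_k=\beta^{-1}s_k,\qquad S(x):=\sum_{k\ge1}ks_kx^k.
\ee
In this case $DH/H=S/\beta$, where $D:=x\,d/dx$. For any sequence $f$ on $\Zb$, we denote by $f(D)$ the operator $x^n\mapsto f(n)x^n$. The degree of a rational function always means its degree as a map $\mathbf P^1\to\mathbf P^1$.

\subsection{Summary of results}

The first theorem is in the formal setting of \cite{ACEH1}. It omits only the cases $G=1$ and $S=0$, where the rank is $1$.

\begin{theorem}\label{main}
Let $G\in1+u\Cb[[u]]$ be nonconstant, let $S\in x\Cb[[x]]$ be nonzero, and let $\beta,\gamma$ be indeterminates. Then $\rk K$ is finite if and only if $G$ and $S$ are both rational. If their degrees are $M$ and $L$, then
\be
\rk K=\deg\frac{x}{\gamma G(S(x))}=
\begin{cases}LM&\text{if } G(S(\infty))=\infty,\\ LM+1&\text{otherwise.}\end{cases}
\ee
\end{theorem}

The function $x/\gamma G(S(x))$ is the projection of the spectral curve of \cite{ACEH1, ACEH2} in its rational parametrization. So the rank is the number of sheets of that curve. For polynomial data the value $LM$ can already be read off from the triangular matrix of \cite{ACEH1, ACEH2}.

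Further cases appear when the data depend on $\beta$, or when $\beta$ is a number.

\begin{definition}
A sequence $\theta$ of the form $\theta_n=n$ ({\em additive}) or $\theta_n=q^n$, $q\in\Fb^\times$ ({\em multiplicative}), is {\em admissible} for $H$ if the series
\be
Y:=\frac{\theta(D)H}{H},\qquad\text{that is,}\quad \frac{xH'(x)}{H(x)}\quad\text{or}\quad\frac{H(qx)}{H(x)},
\ee
is rational. In the additive case, a {\em resonance} is a simple pole $x_0\in\Fb^\times$ of $Y$ at which the residue $k(x_0)$ of $Y\,dx/x$ is an integer. In the multiplicative case, it is a zero and a pole of $Y$ in $\Fb^\times$ whose ratio lies in $q^{\Zb}$.
\end{definition}

\begin{theorem}\label{exact}
Let $\theta_n=n$, or $\theta_n=q^n$ with $q$ not a root of unity, be admissible, with $\deg Y=L\ge1$. Suppose $r_n=R(\theta_n)$ for all $n$, where $R$ is rational of degree $M\ge1$, and put $X(x):=x/R(Y(x))$. Then $\rk K\le\deg X$, with equality if there is no resonance. In the additive case one always has
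\be\label{resonant}
\rk K=\deg X-\sum_{\text{resonances }x_0}\max\big(M-|k(x_0)|,\,0\big).
\ee
\end{theorem}

\begin{definition}
The sequence $r$ is {\em tame} if, for some $m\ge1$, its restriction to each residue class modulo $m$ in $\Nb$ is eventually constant or finite-to-one, or if this holds for $n\mapsto r_{-n}$.
\end{definition}

\begin{theorem}\label{class}
Let $r$ be tame and $H$ arbitrary. If $H$ is rational, $\rk K$ is finite. Otherwise, $\rk K$ is finite if and only if there is a primitive $p$-th root of unity $\zeta$, $p\ge1$, with $H(\zeta x)/H(x)$ rational, such that one of the following holds for all but finitely many $n\in\Zb$.
\begin{enumerate}
\item[(a)] $r_n$ depends only on $n \bmod p$.
\item[(b)] $r_n=R_{n\bmod p}(n)$, and $H'/H$ is rational.
\item[(c)] $r_n=R_{n\bmod p}(q^n)$, where $q$ is not a root of unity and $H(qx)/H(x)$ is rational.
\end{enumerate}
Here $R_0,\dots,R_{p-1}$ are rational functions.
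\end{theorem}

\begin{remark}\label{scope}
Tameness is automatic for formal weights $r_n=\gamma\hat G(\beta n,\beta)$ with $\hat G\in\Cb[[u,\beta]]$, such as those of \cite{BDKS, ABDKS}. Indeed, the coefficient of each power of $\beta$ is a polynomial in $n$, so $r$ is constant or finite-to-one. For a nonconstant meromorphic $G$ with $G(0)=1$, it holds for all but countably many $\beta\in\Cb$, since $G(\beta n)-G(\beta m)$ is not identically zero for $n>m\ge0$. We do not know whether a numerical sequence that is not tame can have finite rank with $H$ irrational. Sequences with a zero have been excluded because their rank is always finite, by (\ref{hooks}) below.
\end{remark}

Section \ref{grass} expresses the rank in terms of the infinite Grassmannian. Section \ref{finite} gives the explicit Christoffel--Darboux formula and proves Theorem \ref{exact}. Section \ref{algebra} proves Theorem \ref{class} by showing that the weights of finite rank are functions on an algebraic curve with an automorphism of infinite order. Curves of genus one are ruled out in Appendix \ref{elliptic}. Theorem \ref{main} is deduced in Section \ref{special}, and Section \ref{examples} treats the four examples of \cite{ACEH1}.

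\section{The rank and the infinite Grassmannian}\label{grass}

Put $z:=1/x$, and define the following subspaces of $\Fb((x))$:
\be
V:=\Fb[z]\,H,\qquad V_j:=\Span\{H,zH,\dots,z^jH\}.
\ee
Choose $\rho:\Zb\to\Fb^\times$ with $\rho_n/\rho_{n-1}=r_n$. We expand $1/(x-y)$ in $\Fb((x))[[y]]$.

For a nonempty partition, $s_\lambda([x]-[y])$ vanishes unless $\lambda$ is a hook $(a|b)$, in which case it equals $(x-y)x^a(-y)^b$ (see \cite[Appendix A.1]{ACEH1}). Hence
\be\label{hooks}
K=\frac1{x-y}+\sum_{a,b\ge0}r_{-b}\cdots r_a\,s_{(a|b)}(\bar{\bf t})\,x^a(-y)^b
=\frac{\rho(D_x)}{\rho(-D_y-1)}K_0,
\ee
where $K_0$ is the correlator for $r=1$. By the Cauchy identity,
\be
K_0=\frac{H(x)}{(x-y)H(y)}.
\ee
Multiplying (\ref{hooks}) by $x-y$ gives
\be\label{N0}
\tau([x]-[y])=\frac{\rho(D_x-1)}{\rho(-D_y)}\,N,\qquad N:=r(-D_y)(xK_0)-r(D_x)(yK_0).
\ee
Thus $N\in\Fb[[x,y]]$, and its coefficient matrix has rank $\rk K$. The series $N$ is unchanged under
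\be\label{sym}
(x,\,y,\,H,\,r_n)\longmapsto(y,\,x,\,1/H,\,r_{-n}).
\ee

\begin{proposition}\label{rankV}
$\rk K=1+\dim\big(V+r(D)zV\big)/V$.
\end{proposition}

\begin{proof}
Write $xK_0=\sum_{b\ge0}v_b(x)y^b$. Each $v_b$ lies in $V$ and has leading term $z^b$, so the $v_b$ form a basis of $V$, with $v_0=H$. Then
\be\label{Ncoef}
N=r_0H+\sum_{b\ge1}\big(r_{-b}v_b-r(D)zv_{b-1}\big)y^b .
\ee
The span of these coefficients maps onto $(V+r(D)zV)/V$. It contains $H$ and lies in $\Fb[[x]]$, so the kernel of this map is $V\cap\Fb[[x]]=\Fb H$.
\end{proof}

\begin{remark}
The point of the Grassmannian corresponding to $\tau$ is $W=\rho(D-1)V$, and the proposition says that $\rk K=1+\dim(W+zW)/W$. Finiteness of this dimension is the condition by which van de Leur \cite{vdL} and Helminck and van de Leur \cite{HL} characterize the vector $1$-constrained KP hierarchy.
\end{remark}

\section{Finiteness and exact rank for rational and trigonometric data}\label{finite}

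Throughout this section the hypotheses of Theorem \ref{exact} hold. Put $T:=\theta(D)$, and set $q:=1$ in the additive case. Write $R=P/Q$ with $P,Q$ coprime, so that $M=\max(\deg P,\deg Q)$. Since $Q(\theta_n)\ne0$ for all $n$, the operator $Q(T)$ is invertible on $\Fb((x))$ and preserves orders at $x=0$.

\subsection{A filtration}

Since $Y$ is regular at $x=0$, we have $Y=a(z)/b(z)$ with $a,b$ coprime polynomials and $b$ monic of degree $L$. Put $b_i(z):=b(q^{-i}z)$, and define for $k\in\Zb$
\be
c_0:=1,\qquad c_{k+1}=c_k/b_k,\qquad V^{(k)}:=c_kV,\qquad \cV:=\bigcup_kV^{(k)}.
\ee
The spaces $V^{(k)}$ increase with $k$ and have zero intersection, and $V^{(k)}/V^{(k-1)}\cong\Fb[z]/(b_{k-1})$.

\begin{lemma}\label{graded}
We have $TV^{(k)}\subset V^{(k+1)}$. If there is no resonance, all the induced maps $V^{(k)}/V^{(k-1)}\to V^{(k+1)}/V^{(k)}$ are bijective.
\end{lemma}

\begin{proof}
For $\varphi\in\Fb[z]$, direct computation gives
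\be\label{Taction}
T(c_k\varphi H)=
\begin{cases}
c_{k+1}\big(b\,D\varphi+(a-k\,Db)\varphi\big)H&\text{(additive case)},\\
c_{k+1}\,a(z)\,\varphi(z/q)\,H&\text{(multiplicative case)}.
\end{cases}
\ee
The induced map is bijective if $a-k\,Db$ is coprime to $b$, respectively if $a$ is coprime to $b_k$. Since $a$ and $b$ are coprime, a common root in either case gives a resonance.
\end{proof}

\subsection{Generating function for the Christoffel--Darboux matrix}

Put $T^*:=\theta(-D)$, and define polynomials with nonzero constant terms by
\be
d^+(x):=x^{LM}\prod_{i=0}^{M-1}b_i(1/x),\qquad d^-(x):=x^{LM}\prod_{i=1}^{M}b_{-i}(1/x).
\ee

\begin{proposition}\label{CD}
The series
\be\label{Adef}
A(x,y):=d^+(x)d^-(y)\frac{H(y)}{H(x)}\Big(Q(T_x)P(T^*_y)(xK_0)-P(T_x)Q(T^*_y)(yK_0)\Big)
\ee
is a polynomial $\sum A_{ij}x^iy^j$ of degree at most $LM$ in each variable, and
\be
K(x,y)=\frac{\sum_{i,j=0}^{LM}A_{ij}\Phi_i^+(x)\Phi_j^-(y)}{x-y},
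\ee
where
\be
\Phi_i^+:=\frac{\rho(D-1)}{Q(T)}\Big(\frac{x^iH}{d^+}\Big),\qquad
\Phi_j^-:=\frac{1}{\rho(-D)Q(T^*)}\Big(\frac{x^j}{d^-H}\Big).
\ee
\end{proposition}

\begin{proof}
The expression in large parentheses in (\ref{Adef}) is $Q(T_x)Q(T_y^*)N$. By (\ref{Ncoef}) and Lemma \ref{graded}, its coefficients in $y$ belong to $V^{(M)}\cap\Fb[[x]]$. This space is spanned by $x^iH/d^+$ for $0\le i\le LM$, which bounds the degree in $x$. The symmetry (\ref{sym}) replaces $Y$ by $-Y$ in the additive case, and $(q,Y(x))$ by $(q^{-1},Y(x/q))$ in the multiplicative case. It therefore replaces $d^+$ by a constant multiple of $d^-$, and gives the bound in $y$. Substituting in (\ref{N0}) yields the formula.
\end{proof}

For polynomial $G$ and $S$ we have $Q=d^\pm=1$, and this reduces, up to normalization, to the formula of \cite[\S4.7]{ACEH1}, on which it is modelled.

\subsection{Proof of Theorem \ref{exact}}

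Let $Z:=\{v\in V: R(T)v\in V\}$. By Proposition \ref{rankV},
\be\label{rkZ}
\rk K=1+\dim zV/(zV\cap Z).
\ee
If $v\in Z$ and $w=Q(T)^{-1}v$, then $P(T)w$ and $Q(T)w$ lie in $V$. A B\'ezout identity for $P$ and $Q$ then shows that $w\in\cV$. Hence
\be
Z=Q(T)\cW,\qquad \cW:=\{w\in\cV: P(T)w,\ Q(T)w\in V\}\supset V^{(-M)}.
\ee

\noindent{\em The upper bound.} Put $Z_0:=Q(T)V^{(-M)}\subset Z$. The pole orders at $x=0$ of its nonzero elements are exactly $LM,LM+1,\dots$, so $Z_0$ has codimension $LM$ in $V$. We claim that
\be\label{eps}
Z_0\subset zV\iff R(Y(\infty))=\infty .
\ee
Write elements of $\cV$ as $\varphi H$ with $\varphi$ rational, and consider $\varphi$ at $z=0$. If $b(0)\ne0$, then $T$ multiplies the value of $\varphi$ there by $Y(\infty)$, and $c_{-M}(0)\neq0$. Both sides of (\ref{eps}) then mean that $Q(Y(\infty))=0$. If $b$ vanishes to order $m>0$ at $z=0$, then $T$ lowers the order of $\varphi$ by exactly $m$, and $c_{-M}$ has order $mM$. Both sides then mean that $\deg Q<M$.

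So $1+\dim zV/(zV\cap Z_0)$ equals $LM$ if $R(Y(\infty))=\infty$, and $LM+1$ otherwise. This is also the number of zeros of $X$, because $R\circ Y$ has degree $LM$ and is finite and nonzero at $x=0$. Thus $\rk K\le\deg X$.

\medskip\noindent{\em The case without resonance.} Let $0\ne w\in\cW$, and let $k$ be least with $w\in V^{(k)}$. One of $P,Q$ has degree $M$, so by Lemma \ref{graded} one of $P(T)w$, $Q(T)w$ lies outside $V^{(k+M-1)}$. Both lie in $V^{(0)}$, so $k\le-M$. Hence $Z=Z_0$ and $\rk K=\deg X$.

\medskip\noindent{\em Additive resonances.} Each $\cV/V^{(j)}$ is the direct sum of its primary components at the roots of $b$, and by (\ref{Taction}) the operator $D$ respects these decompositions. So $\cW/V^{(-M)}$ decomposes likewise. The preceding argument shows that its component at a nonresonant root is zero.

Consider a resonance $x_0$ with residue $k\ne0$, and use the formal coordinate $t=\log(x/x_0)$. The equation $d\eta/dt=Y\eta$ has a solution $\eta\in t^k\Fb[[t]]^\times$. Replacing $\varphi H$ by $\varphi\eta$ identifies $D$ with $d/dt$, and the component of $\cW/V^{(-M)}$ with
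\be
\{w\in\Fb((t)): P(D)w,\ Q(D)w\in t^k\Fb[[t]]\}\big/\,t^{k+M}\Fb[[t]].
\ee
If $w$ has a pole of order $m\geq1$, the larger of the pole orders of $P(D)w$ and $Q(D)w$ is $m+M$. For $k<0$ the solution space is therefore $t^{\min(k+M,0)}\Fb[[t]]$. For $k>0$, $w$ must be regular, and $D^iP(D)w$, $D^iQ(D)w$ must vanish at $t=0$ for $0\le i<k$. By coprimality, these $2k$ polynomials in $D$ span a space of dimension $2k-\max(k-M,0)$. They have degree less than $k+M$, so they impose this many independent conditions. For both signs of $k$, the component has dimension $\max(M-|k|,0)$.

These components are supported away from $z=0$. By the Chinese remainder theorem, they have representatives $w=\varphi H$ with $\varphi$ vanishing to arbitrarily high order at $z=0$, and then $Q(D)w\in zV$. Therefore $\dim(Z\cap zV)/(Z_0\cap zV)=\dim\cW/V^{(-M)}$, and (\ref{rkZ}) gives (\ref{resonant}). \qed

\section{The algebra of weights of finite rank}\label{algebra}

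\subsection{Basic properties}

We now fix $H$ and vary the weights. For $f:\Zb\to\Fb$, write $f*v:=f(D)v$ and $(\sigma f)(n):=f(n+1)$, so that $z(f*v)=(\sigma f)*(zv)$. Define
\be
\delta(f):=\dim(V+f*V)/V,\qquad \cA=\cA_H:=\{f:\delta(f)<\infty\}.
\ee
By Proposition \ref{rankV}, $\rk K$ is finite exactly when $r\in\cA$. Let $\cI$ be the ideal of finitely supported sequences, and put $\bar\cA:=\cA/\cI$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] $\cA$ is an algebra under pointwise operations. It contains $\cI$, is stable under $\sigma^{\pm1}$, and is unchanged if $H$ is multiplied by a rational function.
\item[(ii)] If $f$ has no zeros, then $\delta(1/f)=\delta(f)$. Hence an element of $\bar\cA$ is invertible exactly when it has finitely many zeros.
\item[(iii)] If $f\in\cA$ and $c\in\Fb$, the indicator function of $f^{-1}(c)$ lies in $\cA$.
\item[(iv)] Let $H$ be irrational. If $f\in\cA$ vanishes for all $n\gg0$, or for all $n\ll0$, then $f\in\cI$.
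\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operators mapping $V$ into $V$ plus a finite-dimensional space form an algebra. This algebra does not change when $V$ is replaced by a commensurable subspace, meaning one whose intersection with $V$ has finite codimension in both. Every nonzero rational multiple of $V$, in particular $z^{\pm1}V$, is commensurable with $V$.

(ii) Since $f$ does not increase pole orders, $(V_j+f*V_j)\cap V=V_j$. Thus
\be\label{deltaj}
\delta(f)=\sup_j\big(\dim(V_j+f*V_j)-j-1\big),
\ee
and $1/f$ maps $V_j+f*V_j$ isomorphically onto $V_j+(1/f)*V_j$.

(iii) Write $1/H=\sum h^*_nx^n$. Then $\delta(f)$ is the rank of the matrix
\be\label{matrix}
\Big(\sum_{k=j}^ih^*_{i-k}\,f(k)\,h_{k-j}\Big)_{i\ge1,\ j\le0}.
\ee
The proof of (ii) works over $\Fb(t)$, and shows that $f_t:=t/(t+f-c)$ has $\delta(f_t)=\delta(f)$. The values of $f_t$ are regular at $t=0$, where $f_t$ becomes the indicator function. Vanishing of minors survives this specialization.

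(iv) If $f(n)=0$ for $n\gg0$, then $f*V\subset\Fb[x,z]$. As $H$ is irrational, $V\cap\Fb[x,z]=0$, so $f*V$ is finite-dimensional. But $f*(z^jH)$ has pole order exactly $j$ whenever $f(-j)\ne0$. So this happens for only finitely many $j\ge0$. The other case follows because $(H,f(n))\mapsto(1/H,f(1-n))$ transposes (\ref{matrix}).
\end{proof}

\begin{lemma}\label{firstorder}
Admissible sequences lie in $\cA$. Conversely, let $H$ be irrational and let $\theta_n=n$ or $\theta_n=q^n$. If some $f\in\cA$ agrees with $\theta$ for $n\gg0$, then $\theta$ is admissible and $f-\theta\in\cI$.
\end{lemma}

\begin{proof}
If $\theta$ is admissible, then $\theta*V\subset V+YV$, so $\theta\in\cA$.

For the converse, put $q=1$ in the additive case. By Lemma \ref{basic}(iv), $\sigma f-f-1$, respectively $\sigma f-qf$, lies in $\cI$. After changing finitely many values, we may thus assume that $f(n)=\theta_n$ for $n>0$ and $f(n)=\theta_n+cq^n$ for $n\le0$, with $c$ constant.

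Let a subscript $q$ denote the substitution $x\mapsto qx$, and let $[\,\cdot\,]_{\le0}$ denote the part of a series with nonpositive powers of $x$. For all $\varphi$ in a subspace of finite codimension in $\Fb[z]$ we have $f*(\varphi H)\in V$, and hence
\be\label{inhom}
\varphi_q\cdot(\theta*H)+c\,[\varphi_qH_q]_{\le0}\in\Fb[z]H .
\ee
One nonzero $\varphi$ gives $\theta*H=Y_1H+Y_0$ with $Y_0,Y_1$ rational. Since $1$ and $H$ are independent over $\Fb(z)$, (\ref{inhom}) implies $\varphi_qY_0+c[\varphi_qH_q]_{\le0}=0$, and therefore
\be
[\varphi_q(Y_0+cH_q)]_{\le0}=0 .
\ee
The degree of $\varphi$ can be arbitrarily large, so $Y_0+cH_q=0$. As $H_q$ is irrational, $c=0$ and $Y_0=0$.
\end{proof}

\begin{lemma}\label{decimate}
Let $\zeta$ be a primitive $p$-th root of unity with $\zeta^n$ admissible, and put $H_1(x):=\sum_nh_{pn}x^n$. Then $H_1(x^p)/H(x)$ is rational. Moreover, $f\in\cA_H$ if and only if the sequences $n\mapsto f(pn-i)$, $0\le i<p$, all lie in $\cA_{H_1}$.
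\end{lemma}

\begin{proof}
The first claim follows from $pH_1(x^p)=\sum_{i=0}^{p-1}H(\zeta^ix)$. So $V$ is commensurable with $\bigoplus_{i=0}^{p-1}z^i\,\Fb[z^p]\,H_1(x^p)$, whose $i$-th summand involves only the exponents $pn-i$.
\end{proof}

\subsection{The associated algebraic curve}

Let $H$ be irrational, and let $\cS:=\Fb((x))/\Fb[x,z]$ be the space of germs of sequences at $+\infty$. It is an $\bar\cA$-module, and $V$ embeds in it.

\begin{lemma}\label{findim}
Suppose $f\in\cA$ is finite-to-one. Then $\bar\cA$ contains the rational function field $\Fb(f)$. Both $\bar\cA$ and the $\Fb(f)$-span of $V$ in $\cS$ are finite-dimensional over this field.
\end{lemma}

\begin{proof}
Nonzero polynomials in $f$ have finitely many zeros, so they are invertible in $\bar\cA$. By (\ref{deltaj}), $V_j+f*V_j=V_j+U$ with $\dim U\le\delta(f)$. By induction on $k$,
\be
\sum_{i=0}^kf^i*V_j\subset V_j+\sum_{i=0}^{k-1}f^i*U .
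\ee
If $V_j$ contains $m$ elements whose germs are independent over $\Fb(f)$, this gives $(k+1)m\le j+1+k\delta(f)$ for all $k$. So the span of $V$ has dimension at most $\delta(f)$.

Among subspaces $V'\subset V$ of finite codimension, choose one whose $\Fb(f)$-span $\cM'\subset\cS$ has least dimension. For $g\in\cA$, the space $V'':=\{v\in V':g*v\in V'\}$ has finite codimension, so it also spans $\cM'$. Hence $g$ preserves $\cM'$. If $g$ annihilates $\cM'$, then $g*V''\subset V\cap\Fb[x,z]=0$, so $g*V$ is finite-dimensional. As in Lemma \ref{basic}(iv), it follows that $g(n)=0$ for $n\ll0$, and so $g\in\cI$. Thus $\bar\cA$ embeds in $\mathrm{End}_{\Fb(f)}\cM'$.
\end{proof}

\begin{proposition}\label{field}
Let $H$ be irrational, and suppose that $\bar\cA$ is a field containing a finite-to-one sequence. Then $\bar\cA=\Fb(\theta)$ for an admissible $\theta$, with $\theta_n=n$, or $\theta_n=q^n$ and $q$ not a root of unity.
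\end{proposition}

\begin{proof}
By Lemma \ref{findim}, $\bar\cA$ is the function field of a smooth projective curve over $\Fb$. The automorphism $\sigma$ has infinite order, because a finite-to-one sequence is not eventually periodic. Curves of genus at least two have finite automorphism groups, and genus one is excluded by Proposition \ref{nogenusone}. So the curve is $\mathbf P^1$.

Putting $\sigma$ in normal form, we find a generator $f$ with $\sigma f=f+1$, or $\sigma f=qf$ with $q$ not a root of unity. After adding a constant, respectively multiplying by one, $f(n)$ equals $n$, respectively $q^n$, for $n\gg0$. Now apply Lemma \ref{firstorder}.
\end{proof}

\subsection{Proof of Theorem \ref{class}}

If $H$ is rational, $V$ is commensurable with $\Fb[z]$, which every $f(D)$ preserves. So assume that $H$ is irrational.

In cases (a)--(c), Lemma \ref{firstorder} shows that $\cA$ contains $\zeta^n$, and hence the indicator functions of the residue classes modulo $p$. In cases (b) and (c) it also contains $\theta_n=n$ or $q^n$, so that $\Fb(\theta)\subset\bar\cA$. Thus $r\in\cA$.

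Conversely, let $r\in\cA$ be tame. The statement is invariant under (\ref{sym}), so we may assume that the tameness condition holds for $r$ on $\Nb$, with modulus $m$.

Suppose first that $r$ is periodic for $n\gg0$, with least eventual period $p$. Its shifts separate the points of $\Zb/p\Zb$, so some polynomial in them agrees with $\zeta^n$ for $n\gg0$. By Lemma \ref{firstorder}, $\zeta^n$ is admissible. The $p$-periodic sequence agreeing with $r$ for $n\gg0$ therefore lies in $\cA$. By Lemma \ref{basic}(iv) it differs from $r$ in finitely many places. This is case (a).

Otherwise, let $C$ be the finite set of values that $r$ takes infinitely often on $\Nb$. For $n\gg0$, at least one of $r_n,\dots,r_{n+m-1}$ lies outside $C$. Let $f(n)$ be the first such value, or $0$ if there is none. The indicator function $e$ of $r^{-1}(C)$ lies in $\cA$ by Lemma \ref{basic}(iii), so
\be
f=\sum_{i=0}^{m-1}\sigma^i\big(r(1-e)\big)\prod_{j=0}^{i-1}\sigma^je\ \in\cA .
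\ee
This sequence is finite-to-one on $\Nb$, and hence on $\Zb$ by Lemma \ref{basic}(iii) and (iv).

The algebra $\bar\cA$ is reduced, so by Lemma \ref{findim} it is a product of finitely many fields, say $p$ of them. Its primitive idempotents $e_1,\dots,e_p$ are permuted by $\sigma$. For each large $n$ exactly one of them, $e_{i(n)}$, takes the value $1$, and $i(n+1)=\pi(i(n))$ for a fixed permutation $\pi$. Every index occurs for arbitrarily large $n$, by Lemma \ref{basic}(iv), so $\pi$ is a $p$-cycle. A linear combination of the $e_i$ therefore agrees with $\zeta^n$ for $n\gg0$, and $\zeta^n$ is admissible by Lemma \ref{firstorder}.

Lemma \ref{decimate} now gives $\bar\cA_H\cong(\bar\cA_{H_1})^p$, with $H_1$ irrational. So $\bar\cA_{H_1}$ is a field, and it contains the finite-to-one sequence $f(pn)$. By Proposition \ref{field}, $\bar\cA_{H_1}=\Fb(\theta)$ with $\theta$ admissible for $H_1$. Thus each sequence $r_{pn-i}$ is a rational function of $\theta_n$, apart from finitely many $n$. If $\theta_n=n$, we obtain case (b). If $\theta_n=q_1^n$, we obtain case (c) with any $q$ such that $q^p=q_1$. \qed

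\section{Specialization to weighted Hurwitz numbers}\label{special}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{rankV} the rank does not depend on $\gamma$. We set $\gamma=1$ and take for $\Fb$ an algebraic closure of $\Cb((\beta))$. A series over $\Cb$ that is rational over $\Fb$ is rational over $\Cb$, since rationality is finiteness of the rank of its Hankel matrix.

If $S$ is rational, the residues of $S\,dx/(\beta x)$ at its simple poles lie in $\beta^{-1}\Cb^\times$. So $Y=S/\beta$ has no resonance. When $G$ is also rational, Theorem \ref{exact} with $R(n)=G(\beta n)$ gives the stated rank. The same observation shows that $H$ is always irrational: otherwise $S$ would be rational, and a zero or pole of $H\neq1$ in $\Fb^\times$ would be a resonance.

Now assume that the rank is finite. If $G=1+g_mu^m+\cdots$ with $g_m\ne0$, then $r_n=1+g_mn^m\beta^m+\cdots$ is injective on $\Nb$. So Theorem \ref{class} applies, and case (a) is impossible.

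In case (c), write $H(qx)/H(x)=\prod_i(1-\alpha_ix)^{-n_i}$ with $\alpha_i\in\Fb^\times$ and $n_i\in\Zb$. Taking logarithms,
\be
ks_k=\frac{\beta\,\mu_k}{q^k-1},\qquad \mu_k:=\sum_in_i\alpha_i^k .
\ee
The derivation $\partial=\beta\,d/d\beta$ extends to $\Fb$ and annihilates $s_k$. With $\nu_k:=\sum_in_i\alpha_i^{k-1}\partial\alpha_i$, this gives
\be
\mu_k(q^k-1)+k\big(\nu_k(q^k-1)-\mu_kq^{k-1}\partial q\big)=0,\qquad k\ge1 .
\ee
The sequences $\alpha^k$ and $k\alpha^k$, for $\alpha\in\Fb^\times$, are linearly independent. Hence $\mu_k(q^k-1)=0$ for all $k$, and $S=0$, which was excluded.

We are therefore in case (b). So $S$ is rational, and $Q(n)G(\beta n)=P(n)$ for infinitely many $n$, where $P,Q$ are polynomials over $\Fb$, not both zero. These are linear equations over $\Cb((\beta))$ for the coefficients of $P$ and $Q$, so they have a nonzero solution in that field. Substituting $n=u/\beta$ and rescaling, we obtain $\tilde P,\tilde Q\in\Cb[[\beta]][u]$, not both divisible by $\beta$, such that
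\be
F(u,\beta):=\tilde Q\,G(u)-\tilde P\in\Cb[[u,\beta]]
\ee
satisfies $F(\beta n,\beta)=0$ for infinitely many $n$. Every homogeneous component of $F$ must then vanish. Setting $\beta=0$ shows that $G$ is rational.
\end{proof}

\section{Examples}\label{examples}

We use the parametrization (\ref{hurwitz}), with $S\ne0$. Unless stated otherwise, $\beta$ is an indeterminate.

\subsection{Simple Hurwitz numbers}

For $G=e^u$ the rank is infinite for every $S$, by Theorem \ref{main}. Suppose instead that $\beta$ is a number, or that the $s_k$ depend on $\beta$, and put $q=e^\beta$. By Lemma \ref{firstorder}, the rank is finite exactly when $H(qx)/H(x)$ is rational, that is, when
\be
ks_k(q^k-1)=\beta\sum_in_i\alpha_i^k\qquad(k\ge1)
\ee
for finitely many constants $\alpha_i$ and integers $n_i$. Specializations of this form appear in \cite{Ta}, and we see that no others give finite rank.

\subsection{Strongly monotone Hurwitz numbers (Belyi curves)}

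For $G=1+u$ the rank is finite exactly when $S$ is rational. It equals $\deg S$ if $S(\infty)=\infty$, and $\deg S+1$ otherwise.

\subsection{Weakly monotone Hurwitz numbers}

Let $G=1/(1-u)$, and let $S$ be a polynomial of degree $L$. The rank is $L+1$. Taking $P=\gamma$ and $Q=1-\beta n$ in Proposition \ref{CD} gives
\be
A(x,y)=\gamma\Big(1-\frac{xS(x)-yS(y)}{x-y}\Big).
\ee
For single Hurwitz numbers, $S=x$ and $A=\gamma(1-x-y)$.

\subsection{Quantum Hurwitz numbers}

Let $G=\prod_{i\ge1}(1+c_iu)$ with all $c_i>0$ and $\sum c_i<\infty$. This includes the quantum weights $c_i=c^i$, $0<c<1$. The rank is infinite by Theorem \ref{main}.

More is true: for every complex $\beta\ne0$ such that no $G(\beta n)$ vanishes, the rank is finite only if $H$ is rational. To see this, use (\ref{sym}) to assume $\mathrm{Re}\,\beta\ge0$. Then $|r_n|$ is strictly increasing on $\Nb$, so $r$ is tame. It grows faster than any power of $n$, which excludes (a) and (b), and slower than any exponential, which then excludes (c) with $|q|\ne1$. If $|q|=1$ in (c), the values $q^n$ along a residue class are dense in the unit circle, so $|r_n|$ could not tend to infinity. In particular, the rank is infinite whenever $S$ is a polynomial.

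\appendix

\section{Exclusion of genus one}\label{elliptic}

\begin{proposition}\label{nogenusone}
If $H$ is irrational, $\bar\cA$ is not the function field of a curve of genus one.
\end{proposition}

Besides Riemann--Roch and Serre duality, we use the following consequence of Atiyah's classification \cite{At}. Here $\Gamma$ denotes global sections.
\begin{quote}
($*$) If $\cF$ is a nonzero vector bundle of degree $\ge0$ on a curve of genus one, then $\Gamma(\cF\otimes\cL)\ne0$ for some line bundle $\cL$ of degree zero.
\end{quote}
Indeed, some indecomposable summand has degree $\ge0$. If its degree is positive, Riemann--Roch applies. If its degree is zero, it is the tensor product of a degree zero line bundle with a bundle having a nonzero section \cite[Theorem 5]{At}.

\subsection{Vector bundles generated by the shifts of $H$}

Suppose that $\cK:=\bar\cA$ is the function field of a curve $E$ of genus one. Nonzero elements of $\cK$ are invertible, so as sequences they have finitely many zeros. Nonconstant elements are therefore finite-to-one. Hence $\sigma g=g\circ\omega$ for an automorphism $\omega$ of $E$ of infinite order, which must be a translation by a nontorsion point.

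We regard $\cS$ as a vector space over $\cK$ and omit the sign $*$, so that $z(g\xi)=(\sigma g)\,z\xi$. Let $\cM\subset\cS$ be the $\cK$-span of $V$. It is nonzero and, by Lemma \ref{findim}, finite-dimensional, so $z$ acts on it bijectively. Multiplying $H$ by a rational function does not change $\cK$. We may therefore assume that $\dim\cM$ is minimal among all rational multiples of $H$ with constant term $1$.

Choose sequences $f_1,f_2$ representing Weierstrass coordinates on $E$. For large $|n|$, the pair $(f_1(n),f_2(n))$ is a point $\pt'_n\in E$. Writing $g\in\cK$ as a quotient of polynomials in $f_1,f_2$, we see that $g(n)=g(\pt'_n)$ for all sufficiently large $|n|$. In particular $\pt'_{n+1}=\omega(\pt'_n)$ for large $|n|$. Let $O=\{\pt_n\}_{n\in\Zb}$, with $\pt_{n+1}=\omega(\pt_n)$, be the orbit such that $\pt_n=\pt'_n$ for $n\ll0$. Its points are distinct.

Let $\cE_j$ be the $\cO_E$-submodule of the constant sheaf $\cM$ generated by $V_j$. It is a vector bundle, of rank $\dim\cM$ when $j$ is large.

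\begin{lemma}\label{bundles}
For all large $j$, the following hold.
\begin{enumerate}
\item[(i)] $\dim\Gamma(\cE_j\otimes\cL)=\deg\cE_j$ for every line bundle $\cL$ of degree zero.
\item[(ii)] $\cE_j/\cE_{j-1}$ has length one, is supported at $\pt_{-j}$, and is generated by $z^jH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Riemann--Roch and duality, it suffices to show that $\mathrm{Hom}(\cE_j,\cL^{-1})=0$. For nontrivial $\cL$ this holds because $\cE_j$ is generated by global sections. For trivial $\cL$ and large $j$, this space consists of the $\cK$-linear forms $\lambda$ on $\cM$ with $\lambda(V_j)\subset\Fb$. These finite-dimensional $\Fb$-spaces decrease with $j$, so they stabilize at $\Lambda:=\{\lambda:\lambda(V)\subset\Fb\}$.

The map $\lambda\mapsto\sigma^{-1}\circ\lambda\circ z$ preserves $\Lambda$. So the common kernel of $\Lambda$ in $V$ is stable under $z$. It has finite codimension, and hence equals $\varphi(z)V$ for a monic polynomial $\varphi$. If $\Lambda\ne0$, replacing $H$ by $x^{\deg\varphi}\varphi(z)H$ would lower $\dim\cM$. Thus $\Lambda=0$.

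(ii) Let $f\in\{f_1,f_2\}$. The spaces $(V+fV_j)/V$ stabilize, so $f\,z^jH\in V+fV_{j-1}$ for large $j$. Comparing leading terms gives an identity in $\Fb((x))$:
\be\label{relation}
\big(f-f(-j)\big)\,z^jH=v+fv',\qquad v,v'\in V_{j-1}.
\ee
The quotient $\cE_j/\cE_{j-1}$ is generated by $z^jH$. Dividing (\ref{relation}) by $f$ shows that it vanishes at the point at infinity. On the affine part it is annihilated by $f_1-f_1(-j)$ and $f_2-f_2(-j)$, which generate the maximal ideal of $\pt_{-j}$. If it were zero, repeated application of $z$ would give $\cE_i=\cE_j$ for all $i\ge j$. This is impossible, since $\dim\Gamma(\cE_i)\ge i+1$.
\end{proof}

\subsection{Relations between germs hold at every index}

\begin{lemma}\label{propagate}
Suppose that a finite sum $\sum_{i\ge0}g_i\,z^iH$, with $g_i\in\cK$, vanishes in $\cM$. Then $\sum_ig_i(\pt_n)h_{n+i}=0$ for every $n\in\Zb$ such that all the $g_i$ are regular at $\pt_n$. Moreover, $\pt'_n=\pt_n$ for $n\gg0$.
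\end{lemma}

\begin{proof}
Fix a large $j$ with $n+j\ge0$. By Lemma \ref{bundles}(ii), the sheaves $\cE_i$ with $i\ge j$ all have the same stalk at $\pt_{-j}$. The quotient by $\cE_{j-1}$ defines a linear form $\ell$ on this stalk such that
\be
\ell(V_{j-1})=0,\qquad\ell(z^jH)=1,\qquad \ell(g\xi)=g(\pt_{-j})\,\ell(\xi)
\ee
for $g$ regular at $\pt_{-j}$. On $V_j$, this form agrees with extraction of the coefficient of $x^{-j}$.

For $i>j$, choose $f\in\{f_1,f_2\}$ with $f(-i)\ne f(-j)$. Applying $\ell$ to (\ref{relation}) with index $i$ gives
\be
\big(f(-j)-f(-i)\big)\,\ell(z^iH)=\ell(v)+f(-j)\,\ell(v'),\qquad v,v'\in V_{i-1}.
\ee
The coefficient of $x^{-j}$ satisfies the same equation. By induction the two forms agree on $V$, so $\ell(z^iH)=h_{i-j}$ for all $i\ge0$. Applying $\ell\circ z^{n+j}$ to the given relation proves the first claim.

For $f\in\{f_1,f_2\}$, put $f^-(n):=f(\pt_n)$, with the value $0$ at the index, if there is one, where $f$ has its pole. Whenever $v$ and $fv$ both lie in $V$, the first claim shows that $f^-v$ and $fv$ have the same coefficients, except possibly at that index. Hence $f^-\in\cA$. It agrees with $f$ for $n\ll0$, so by Lemma \ref{basic}(iv) it also does for $n\gg0$.
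\end{proof}

\subsection{Proof of Proposition \ref{nogenusone}}

For a subsheaf $\cF\subset\cM$, let $z\cF$ be the subsheaf whose stalk at $w\in E$ is $z(\cF_{\omega(w)})$. This operation is invertible. Fix a large $j$, put $d:=\deg\cE_j$, and define
\be
\cF_0:=\cE_j,\qquad \cF_{k+1}:=\cF_k\cap z^{-1}\cF_k .
\ee
Up to translation of the support, $z$ embeds $\cF_0/\cF_1$ in $\cE_{j+1}/\cE_j$, and $\cF_{k+1}/\cF_{k+2}$ in $\cF_k/\cF_{k+1}$. All these quotients thus have length at most one. So $\cF_d$ is a nonzero bundle of degree $\ge0$.

By ($*$), $\Gamma(\cF_d(\Delta))\ne0$ for some divisor $\Delta$ of degree zero. Translation preserves the class of $\Delta$. Since $O$ is a coset of a subgroup of infinite index in $E(\Fb)$, we may assume that the support of $\Delta$ avoids $O$. Choose $\psi\in\cK$ with divisor $\omega^*\Delta-\Delta$. It has no zero or pole on $O$.

The $\Fb$-linear automorphism $B\xi:=\psi\,z\xi$ of $\cM$ maps $\Gamma(\cF(\Delta))$ onto $\Gamma((z\cF)(\Delta))$ for every $\cF$. The spaces $U_k:=\Gamma(\cF_k(\Delta))$ therefore satisfy
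\be
U_{k+1}=U_k\cap B^{-1}U_k,\qquad \dim U_0=d,\qquad U_d\ne0,
\ee
where the middle equality is Lemma \ref{bundles}(i). So $U_{k+1}=U_k\ne0$ for some $k<d$. This space is stable under $B$, and contains an eigenvector:
\be\label{eigen}
0\ne\xi\in\Gamma(\cE_j(\Delta)),\qquad \psi\,z\xi=\kappa\,\xi,\qquad\kappa\in\Fb .
\ee

For each $n\in\Zb$, since $\Delta$ avoids $\pt_n$, we can write $\xi=\sum_{i=0}^jg_i\,z^iH$ with all $g_i$ regular at $\pt_n$. Put $\xi_n:=\sum_ig_i(\pt_n)h_{n+i}$. By Lemma \ref{propagate}, this number is independent of the chosen expression, and (\ref{eigen}) implies
\be
\psi(\pt_n)\,\xi_{n+1}=\kappa\,\xi_n\qquad\text{for all } n\in\Zb .
\ee
Now $\xi_n=0$ for $n<-j$, because $h_m=0$ for $m<0$. Hence $\xi_n=0$ for all $n$. But a single expression for $\xi$ serves for all large $n$, and there $\pt_n=\pt'_n$. So the sequence $(\xi_n)$ represents the germ $\xi$. Thus $\xi=0$, a contradiction. \qed

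\begin{remark}
The principle that spaces of functions with small product dimension come from curves of low genus is familiar from function field analogues of Freiman's theorem \cite{BCZ}. The descending chain $U_k$ is the one used in the Kronecker reduction of a matrix pencil. No results from either subject are needed above.
\end{remark}

\end{document}
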